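\documentclass[a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\AR}{\widetilde{\mathrm{R}}}
\newcommand{\AQ}{\widetilde{\mathrm{Q}}}
\newcommand{\irr}{\mathbf{i}}
\newcommand{\CW}{\mathrm{CW}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\Tri}{\mathcal{T}}
\newcommand{\wall}{\hat\omega}
\newcommand{\wsp}{\hat\omega_{\mathrm{sp}}}
\newcommand{\wmon}{\hat\omega_{\mathrm{M}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cyc}{cyc}

\title{Barriers for fast matrix multiplication from triangle entropy}
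\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Upper bounds on the matrix multiplication exponent $\omega$ are commonly proved by degenerating powers of an intermediate tensor to matrix multiplication tensors. Christandl, Vrana and Zuiddam showed that such a bound is at least twice the irreversibility of the intermediate tensor.

We strengthen this barrier by means of a second parameter, the triangle entropy. The gain applies to all monomial degenerations, and more generally to all degenerations whose matrices have subexponentially many nonzero entries in each row and column. For these degenerations the barrier for the Coppersmith--Winograd tensor $\CW_5$ rises from $2.2191$ to $2.3078$, a value previously known only for a version of the laser method, and no $\CW_q$ with $q\geq2$ can give the recent bound $\omega\leq 9/4$. For the small Coppersmith--Winograd tensors the new barrier is exactly attained. We also show that the new barrier is false without a sparsity condition.
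\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{}
Most upper bounds on the exponent $\omega$ of matrix multiplication start from a tensor $t$ of small asymptotic rank and extract independent matrix products from a large power of $t$. A barrier is a lower bound on every estimate of $\omega$ that a class of such extractions can produce. The known barriers are either high and tied to the laser method, or general and much lower. We prove a barrier that reaches the higher values while assuming only that the extraction uses sparse matrices.

\subsection{Matrix multiplication barriers}
For over three decades the best bounds on $\omega$ came from the laser method applied to the tensors $\CW_q$ of Coppersmith and Winograd \cite{CW90}. This line of work has reached about $2.371$ \cite{DWZ23,Dup26}. In 2026 OpenAI proved $\omega\leq9/4$ by a different method \cite{OAI26}; see \cite{ABZ26} for a proof over every field and \cite{Li26} for the relation to earlier work.

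Ambainis, Filmus and Le Gall \cite{AFL15} showed that their \emph{laser method with merging} cannot get below $2.3078$ from $\CW_5$. That method zeroes out whole blocks of variables of a fixed partition and then merges the surviving blocks. Blasiak et al.\ \cite{BCC17} proved barriers for abelian groups of bounded exponent. Alman and Vassilevska Williams \cite{AV18} showed that arbitrary monomial degenerations of powers of $\CW_q$, which they call the galactic method, cannot give $\omega=2$.

Christandl, Vrana and Zuiddam \cite{CVZ21} then proved the barrier $2\irr(t)$, where
\[
\irr(t)=\frac{\log\AR(t)}{\log\AQ(t)}
\]
is the \emph{irreversibility} of $t$, and $\AR$ and $\AQ$ are the asymptotic rank and subrank. Alman \cite{Alm21} independently obtained the same numbers from slice rank. These barriers allow arbitrary degenerations, but give only $2.2191$ for $\CW_5$. The monomial version in \cite{CVZ21} gives the same value for this tensor, and we know of no better earlier bound for monomial degenerations, or even for arbitrary zeroing out.

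\subsection{Our barrier: informal explanation}
Suppose that $t^{\otimes N}$ degenerates to $M$ independent products of $n\times n$ matrices. The resulting bound $\rho\geq\omega$ satisfies
\[
\rho-2=\frac{N\log\AR(t)-\log(Mn^2)}{\log n}.
\]
The irreversibility barrier uses the inequality $Mn^2\leq\AQ(t)^N$ twice, once in the numerator and once in the denominator. The second use is tight only if a \emph{single} matrix product exhausts the asymptotic subrank. We show that under sparse degenerations a single product is often much smaller.

In a monomial degeneration, each variable $x_{ij}$, $y_{jk}$, $z_{ki}$ of a matrix product is a word of length $N$ in the indices of $t$. Choose $i,j,k$ independently and read one position of the three words. This gives a distribution on the support of $t$ in which each coordinate depends on only two of three independent sources. We call it a \emph{triangle distribution}. The \emph{triangle entropy} $\tau(t)$ is the supremum of the average marginal entropy of such distributions, and it satisfies $2\log n\leq N\tau(t)$. Hence
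\begin{equation}\label{eq:informal}
\rho\ \geq\ 2+2\bigl(\irr(t)-1\bigr)\cdot\max\Bigl\{1,\frac{\log\AQ(t)}{\tau(t)}\Bigr\}.
\end{equation}
Replacing the maximum by $1$ gives back $2\irr(t)$. Theorem~\ref{th:main} proves \eqref{eq:informal} for every degeneration, with $\tau(t)$ increased by an error term that depends on the density of the matrices. The error vanishes when the density is subexponential in $N$. Theorem~\ref{th:coupled} gains a little more by estimating numerator and denominator together.

\subsection{Explicit numerical barriers}
We apply the barrier to the three families considered in \cite{CVZ21}:
\begin{align*}
\cw_q&=\sum_{\ell=1}^q (e_{0,\ell,\ell}+e_{\ell,0,\ell}+e_{\ell,\ell,0}),\\
\CW_q&=\cw_q+e_{0,0,q+1}+e_{0,q+1,0}+e_{q+1,0,0},\\
t_n&=\sum_{i,j\geq0,\ i+j<n}e_{i,j,i+j}.
\end{align*}
The tables compare the barriers of \cite{CVZ21,Alm21} with ours, rounded down. The new values hold for sparse degenerations in the first two tables, and for monomial degenerations in the third.
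\begin{center}
\begin{tabular}{lll}
\toprule
\multicolumn{3}{c}{$\cw_q$}\\
$q$&old&new\\
\midrule
2&2&2\\
3&2.0253&2.0474\\
4&2.0624&2.1054\\
5&2.0962&2.1533\\
6&2.1254&2.1923\\
7&2.1506&2.2245\\
\bottomrule
\end{tabular}\qquad
\begin{tabular}{lll}
\toprule
\multicolumn{3}{c}{$\CW_q$}\\
$q$&old&new\\
\midrule
1&2.1680&2.2209\\
2&2.1779&2.2540\\
3&2.1914&2.2725\\
4&2.2055&2.2907\\
5&2.2191&2.3078\\
6&2.2320&2.3234\\
\bottomrule
\end{tabular}\qquad
\begin{tabular}{lll}
\toprule
\multicolumn{3}{c}{$t_n$}\\
$n$&old&new\\
\midrule
2&2.1779&2.2451\\
3&2.1680&2.2325\\
4&2.1594&2.2215\\
5&2.1523&2.2123\\
6&2.1464&2.2046\\
7&2.1413&2.1980\\
\bottomrule
\end{tabular}
\end{center}
The barrier for $\CW_q$ exceeds $9/4$ for every $q\geq2$. For $\cw_q$ we determine the best achievable bound exactly: it is $\log_q(4\AR(\cw_q)^3/27)$, so the original extraction of Coppersmith and Winograd is optimal. The first table evaluates this expression at the lower bound $\AR(\cw_q)\geq q+1$.

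\subsection{Comparison and limitations}
Our values for $\CW_2,\dots,\CW_6$ are those of \cite[Table~1, $r=0$]{AFL15}. The plan of combining a count of variables with a bound on the size of each merged product is also due to that paper. What is new is the range of validity: we need no block partition, and we allow linear combinations of variables and cancellation. For $q=1$ their value $2.2387$, in their narrower model, remains higher than ours. The formula for $\cw_q$ appears in \cite[Section~5.1]{CVZ21} under the assumption that the laser method is used with a prescribed outer structure. We replace that assumption by sparsity.

Triangle distributions are studied in causal inference, where Wolfe, Spekkens and Fritz \cite{WSF19} showed that the uniform distribution on the support of the W-tensor is not one. The grids in our proof are a form of their inflation technique, and our use of symmetry follows the idea of the convergence proof of Navascu\'es and Wolfe \cite{NW20}.

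We do not raise the barrier for unrestricted degenerations. Exceeding $2\irr(t)$ there, for even one tensor, would prove $\omega>2$, and our barrier for $\CW_{10}$ is provably violated by a dense degeneration. We also do not determine the optimal sparse barrier for $\CW_q$.

\medskip
Section~\ref{sec:def} introduces triangle entropy and Section~\ref{sec:barriers} derives the barriers. Section~\ref{sec:methods} classifies the triangle distributions needed for the explicit barriers of Section~\ref{sec:explicit}. Section~\ref{sec:outlook} treats dense degenerations and open problems.

\section{Triangle entropy of tensors}\label{sec:def}

\subsection{Tensors and matrix multiplication}
We work over an arbitrary field $\FF$, and logarithms are to base $2$. A tensor is an array $t\in\FF^{V_1\times V_2\times V_3}$ with finite index sets $V_\nu$, and $\supp(t)$ is the set of positions of its nonzero entries. The standard basis tensors are $e_{i,j,k}$. We write $\langle n\rangle=\sum_{i=1}^n e_{i,i,i}$ and
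\[
\langle a,b,c\rangle=\sum_{i\in[a],\,j\in[b],\,k\in[c]}e_{(i,j),(j,k),(k,i)}.
\]
We write $t\geq s$ if $(A_1,A_2,A_3)\cdot t=s$ for some matrices $A_\nu$ over $\FF$. The rank of $t$ is the least $n$ with $\langle n\rangle\geq t$, and the subrank is the largest $n$ with $t\geq\langle n\rangle$. The limits of their $N$th roots on $t^{\otimes N}$ are $\AR(t)$ and $\AQ(t)$.

Let $\cyc(t)$ be the Kronecker product of $t$ with its two cyclic rotations, and put
\[
\eta(t)=\tfrac13\log\AQ(\cyc(t)).
\]
If $t$ is isomorphic to its rotations, as are $\cw_q$, $\CW_q$ and $t_n$, then $\eta(t)=\log\AQ(t)$ and $\irr(\cyc(t))=\irr(t)$.

We write $t\unrhd s$, and speak of a \emph{degeneration}, if $(A_1,A_2,A_3)\cdot t=s+O(\lambda)$ for matrices $A_\nu$ over $\FF[\lambda,\lambda^{-1}]$. The constructions that we study are degenerations
\begin{equation}\label{eq:degen}
t^{\otimes N}\ \unrhd\ \bigoplus_{m=1}^M\langle a_m,b_m,c_m\rangle,
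\end{equation}
in which the \emph{volumes} $v_m=a_mb_mc_m$ are not all $1$. We use three standard facts \cite{Sch81,Str88}.
\begin{itemize}
\item[(F1)] The degeneration \eqref{eq:degen} implies $\sum_m v_m^{\omega/3}\leq\AR(t)^N$.
\item[(F2)] $\AQ(\langle n,n,n\rangle)=n^2$.
\item[(F3)] $\AQ(t)=\min_F F(t)$, where $F$ ranges over the \emph{spectral points}. These are the nonnegative functions on tensors that are additive under $\oplus$, multiplicative under $\otimes$, monotone under $\unrhd$, and equal to $1$ on $\langle1\rangle$.
\end{itemize}
The \emph{bound given by} \eqref{eq:degen} is the number $\rho$ with $\sum_m v_m^{\rho/3}=\AR(t)^N$. By (F1), $\rho\geq\omega\geq2$.

\subsection{Sparse degeneration}
\begin{definition}
A degeneration is \emph{$S$-sparse} if every row and every column of $A_1,A_2,A_3$ has at most $S$ nonzero entries. For $\sigma\geq0$, let $\hat\omega_\sigma(t)$ be the infimum of the bounds given by $2^{\sigma N}$-sparse degenerations \eqref{eq:degen}, over all $N\geq1$. Put
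\[
\wmon(t)=\hat\omega_0(t),\qquad \wsp(t)=\lim_{\sigma\downarrow0}\hat\omega_\sigma(t),\qquad \wall(t)=\inf_\sigma\hat\omega_\sigma(t).
\]
\end{definition}
Thus $\omega\leq\wall(t)\leq\wsp(t)\leq\wmon(t)$. The $1$-sparse degenerations are the monomial degenerations, and they include the monomial restrictions of \cite{CVZ21}. A lower bound on $\wsp(t)$ applies to the limit of every sequence of $2^{o(N)}$-sparse degenerations. Such a sequence may, for example, add up subexponentially many zeroed-out copies of a tensor, as in the repair of holes in \cite{DWZ23}. The quantity $\wall(t)$ allows all degenerations.

\subsection{Triangle entropy}
For a distribution $P$ on $V_1\times V_2\times V_3$, let $P_1,P_2,P_3$ be its marginals. We write $H$ for Shannon entropy and $H(P;Q)=-\sum_xP(x)\log Q(x)$ for cross entropy. We will often use Gibbs' inequality: for a random variable $\Theta$ on a finite set and positive weights $g$ on that set,
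\begin{equation}\label{eq:gibbs}
H(\Theta)+\EE\log g(\Theta)\leq\log\sum_\theta g(\theta).
\end{equation}

\begin{definition}
A distribution on $\supp(t)$ is a \emph{triangle distribution} if it is the law of
\[
\bigl(f(I,J),\,g(J,K),\,h(K,I)\bigr)
\]
for some functions $f,g,h$ and independent, finitely valued random variables $I,J,K$. Let $\Tri(t)$ be the set of these distributions. The \emph{triangle entropy} of $t$ is
\[
\tau(t)=\sup_{P\in\Tri(t)}\frac13\sum_{\nu=1}^3H(P_\nu).
\]
\end{definition}

The same supremum over all distributions on $\supp(t)$ is the upper bound on $\log\AQ(t)$, due to Strassen \cite{Str91}, that is used in \cite{CVZ21}. The two can be far apart. For the W-tensor $\cw_1$ the unrestricted supremum is $0.918..$, whereas Proposition~\ref{prop:classify} below gives $\tau(\cw_1)=2/3$.

\section{Triangle entropy implies barriers}\label{sec:barriers}

Fix a tensor $t$ with support $\Phi$. For $\sigma\geq0$ and an integer $r\geq1$, define the error terms
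\[
\varepsilon_r(\sigma)=4r^2\sigma+\frac{|\Phi|\log(r^3+1)}{r},\qquad
\varepsilon(\sigma)=\inf_{r\geq1}\varepsilon_r(\sigma).
\]
Then $\varepsilon(0)=0$, and $\varepsilon(\sigma)=O(\sigma^{1/3}\log(1/\sigma))$ as $\sigma\downarrow0$.

\subsection{The size of one matrix product}
Consider an $S$-sparse degeneration \eqref{eq:degen} with $S=2^{\sigma N}$, and one of its summands $\langle a,b,c\rangle$. The columns of $A_\nu$ are indexed by words in $V_\nu^N$. Let $L_1(i,j)$ be the set of words at which the row of $A_1$ belonging to the index $(i,j)$ of this summand is nonzero. Define $L_2(j,k)$ and $L_3(k,i)$ in the same way. Given strictly positive distributions $Q_\nu$ on $V_\nu$, the first \emph{mass} of the summand is
\[
\mu_1=\sum_{i,j}\ \sum_{x\in L_1(i,j)}Q_1^{\otimes N}(x),
\]
and $\mu_2,\mu_3$ are defined likewise. Put $(d_1,d_2,d_3)=(ab,bc,ca)$.

\begin{lemma}\label{lem:one}
For every $r\geq1$ there is a finitely valued random element $P$ of $\Tri(t)$ such that, for $\nu=1,2,3$,
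\begin{align}
\log d_\nu&\leq N\,\EE H(P_\nu)+N\varepsilon_r(\sigma),\label{eq:size}\\
\log d_\nu&\leq N\,\EE H(P_\nu;Q_\nu)+\log\mu_\nu+N\varepsilon_r(\sigma).\label{eq:mass}
\end{align}
In particular,
\begin{equation}\label{eq:volume}
\tfrac23\log(abc)\leq N\bigl(\tau(t)+\varepsilon(\sigma)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Choosing one word for each variable.} For every $(i,j,k)$, the entry of $(A_1,A_2,A_3)\cdot t^{\otimes N}$ at $((i,j),(j,k),(k,i))$ is nonzero. Therefore $L_1(i,j)\times L_2(j,k)\times L_3(k,i)$ meets $\supp(t^{\otimes N})=\Phi^N$. Choose words $x(i,j)\in L_1(i,j)$, $y(j,k)\in L_2(j,k)$ and $z(k,i)\in L_3(k,i)$ uniformly and independently. Call $(i,j,k)$ \emph{good} if
\[
(x(i,j),y(j,k),z(k,i))\in\Phi^N.
\]
Each triple is good with probability at least $S^{-3}$. Fix a choice of words for which the fraction $\delta$ of good triples is at least $S^{-3}$.

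\emph{Counting grids.} A \emph{grid} is an element $(\mathbf i,\mathbf j,\mathbf k)$ of $[a]^r\times[b]^r\times[c]^r$ such that $(i_\alpha,j_\beta,k_\gamma)$ is good for all $\alpha,\beta,\gamma\in[r]$. Entries may repeat. Let $G$ be the indicator function of the good triples. With uniform indices, Jensen's inequality gives
\[
\EE_{\mathbf i,j,k}\prod_\alpha G(i_\alpha,j,k)=\EE_{j,k}\bigl(\EE_iG(i,j,k)\bigr)^r\geq\delta^r.
\]
Repeating this step for $j$ and then for $k$ shows that there are at least $\delta^{r^3}(abc)^r$ grids. (This is the classical count of complete tripartite hypergraphs, as in \cite{Erd64}.) Let $(\mathbf I,\mathbf J,\mathbf K)$ be a uniformly random grid. Since $H(\mathbf K)\leq r\log c$, we get
\begin{equation}\label{eq:grid}
\tfrac1rH(\mathbf I,\mathbf J)\geq\log(ab)-3r^2\log S.
\end{equation}

\emph{Reading one position.} For $l\in[N]$, let $P^l$ be the empirical distribution of the $r^3$ triples of letters
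\begin{equation}\label{eq:letters}
\bigl(x(I_\alpha,J_\beta)_l,\ y(J_\beta,K_\gamma)_l,\ z(K_\gamma,I_\alpha)_l\bigr),\qquad\alpha,\beta,\gamma\in[r].
\end{equation}
For every fixed grid we have $P^l\in\Tri(t)$, the independent sources being uniform $\alpha,\beta,\gamma$. As a function of the grid, $P^l$ takes at most $(r^3+1)^{|\Phi|}$ values.

Permuting the entries of $\mathbf I$, of $\mathbf J$ and of $\mathbf K$ separately preserves both the law of the grid and the value of $P^l$. So, conditionally on $P^l$, all the triples \eqref{eq:letters} have the same law. The average of these laws is $P^l$, and hence each of them is $P^l$. We let $P=P^l$ with $l$ uniform in $[N]$ and independent of the grid.

\emph{The two inequalities.} We treat $\nu=1$; the other two cases are symmetric. Put $X_\alpha=x(I_\alpha,J_\alpha)$. Every column of $A_1$ has at most $S$ nonzero entries, so $X_\alpha$ leaves at most $S$ possibilities for $(I_\alpha,J_\alpha)$. Split the words into positions, and condition position $l$ on $P^l$. This gives
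\begin{align*}
H(\mathbf I,\mathbf J)&\leq r\log S+\sum_{l=1}^NH\bigl((X_1)_l,\dots,(X_r)_l\bigr)\\
&\leq r\log S+\sum_{l=1}^N\Bigl(|\Phi|\log(r^3+1)+r\,\EE H(P^l_1)\Bigr).
\end{align*}
Together with \eqref{eq:grid} and $3r^2+1\leq4r^2$, this proves \eqref{eq:size}.

The pairs $(I_\alpha,J_\alpha)$ are identically distributed. By subadditivity, and by \eqref{eq:gibbs} with weights $Q_1^{\otimes N}(x(i,j))$,
\[
\tfrac1rH(\mathbf I,\mathbf J)\leq H(I_1,J_1)\leq\log\mu_1-\EE\log Q_1^{\otimes N}(X_1)=\log\mu_1+\sum_{l=1}^N\EE H(P_1^l;Q_1).
\]
Together with \eqref{eq:grid}, this proves \eqref{eq:mass}. Finally, \eqref{eq:volume} follows by averaging \eqref{eq:size} over $\nu$ and taking the infimum over $r$.
\end{proof}

\subsection{The triangle entropy barrier}

\begin{theorem}\label{th:main}
Let $t$ be any tensor, let $\sigma\geq0$, and let $\rho$ be the bound given by a $2^{\sigma N}$-sparse degeneration \eqref{eq:degen}. Then
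\begin{align}
\rho&\geq2+2\,\frac{\log\AR(t)-\eta(t)}{\min\{\eta(t),\ \tau(t)+\varepsilon(\sigma)\}}\label{eq:main}\\
&\geq2+2\bigl(\irr(\cyc(t))-1\bigr)\max\Bigl\{1,\frac{\eta(t)}{\tau(t)+\varepsilon(\sigma)}\Bigr\}.\notag
\end{align}
If $a_m=b_m=c_m$ for all $m$, the same holds with $\log\AQ(t)$ in place of $\eta(t)$ and $\irr(t)$ in place of $\irr(\cyc(t))$.
\end{theorem}

\begin{proof}
Let $s$ be the right-hand side of \eqref{eq:degen}. By (F3) there is a spectral point $F$ with $F(\cyc(t))=2^{3\eta(t)}$. Since $\cyc(\langle a_m,b_m,c_m\rangle)\cong\langle v_m,v_m,v_m\rangle$, H\"older's inequality, (F2) and (F3) give
\begin{equation}\label{eq:packing}
2^{N\eta(t)}\geq F(\cyc(s))^{1/3}\geq\sum_mF(\langle v_m,v_m,v_m\rangle)^{1/3}\geq\sum_mv_m^{2/3}.
\end{equation}
Let $v=\max_mv_m>1$. Then $\AR(t)^N=\sum_mv_m^{\rho/3}\leq v^{(\rho-2)/3}\,2^{N\eta(t)}$, that is,
\begin{equation}\label{eq:ratio}
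\rho\geq2+\frac{3N(\log\AR(t)-\eta(t))}{\log v}.
\end{equation}
The numerator is nonnegative, because
\begin{equation}\label{eq:cyc}
\log\AR(t)\geq\tfrac13\log\AR(\cyc(t))=\irr(\cyc(t))\,\eta(t)\geq\eta(t).
\end{equation}
By \eqref{eq:packing} and \eqref{eq:volume}, we have $0<\frac23\log v\leq N\min\{\eta(t),\tau(t)+\varepsilon(\sigma)\}$. This proves the first inequality, and the second follows from \eqref{eq:cyc}.

If all summands are square, choose $F$ with $F(t)=\AQ(t)$ instead. Then $\AQ(t)^N\geq F(s)\geq\sum_mv_m^{2/3}$, and we use this in place of \eqref{eq:packing}.
\end{proof}

Every degeneration is $2^{\sigma N}$-sparse for some $\sigma$. So Theorem~\ref{th:main} contains the barriers $2\irr(t)$ and $2\irr(\cyc(t))$ of \cite[Section~3]{CVZ21}. For irreversible $t$ it strictly improves the first of these whenever $\tau(t)+\varepsilon(\sigma)<\log\AQ(t)$.

\subsection{Better barriers by coupling size and mass}
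The same random distribution occurs in \eqref{eq:size} and \eqref{eq:mass}. To use this, define for $\rho\geq2$
\[
\log\xi_\rho(t)=\inf_{Q_1,Q_2,Q_3}\ \sup_{P\in\Tri(t)}\ \sum_{\nu=1}^3\Bigl(\frac13H(P_\nu;Q_\nu)+\frac{\rho-2}{6}H(P_\nu)\Bigr),
\]
where $Q_\nu$ ranges over the strictly positive distributions on $V_\nu$.

\begin{theorem}\label{th:coupled}
For every tensor $t$, every $\rho\geq2$ and every $2^{\sigma N}$-sparse degeneration \eqref{eq:degen},
\[
\sum_mv_m^{\rho/3}\leq\bigl(2^{\rho\,\varepsilon(\sigma)}\,\xi_\rho(t)\bigr)^N.
\]
In particular, if $\xi_\rho(t)<\AR(t)$, then $\wsp(t)\geq\rho$.
\end{theorem}

\begin{proof}
Fix $r$ and $Q_1,Q_2,Q_3$, and let $\Lambda$ be the supremum in the definition of $\log\xi_\rho(t)$. Let $\mu_\nu(m)$ be the masses of the $m$th summand. Add $\frac13$ times \eqref{eq:mass} to $\frac{\rho-2}6$ times \eqref{eq:size}, and sum over $\nu$. Since $d_1d_2d_3=v_m^2$, we obtain
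\[
\tfrac\rho3\log v_m\leq N\Lambda+\tfrac\rho2N\varepsilon_r(\sigma)+\tfrac13\log\bigl(\mu_1(m)\mu_2(m)\mu_3(m)\bigr).
\]
Each word occurs in at most $S=2^{\sigma N}$ rows of $A_\nu$, so $\sum_m\mu_\nu(m)\leq S$. By H\"older's inequality, $\sum_m(\mu_1(m)\mu_2(m)\mu_3(m))^{1/3}\leq S$. Hence
\[
\tfrac1N\log\sum_mv_m^{\rho/3}\leq\Lambda+\tfrac\rho2\varepsilon_r(\sigma)+\sigma\leq\Lambda+\rho\,\varepsilon_r(\sigma).
\]
Now take the infimum over $r$ and the $Q_\nu$. If $\xi_\rho(t)<\AR(t)$, then for all sufficiently small $\sigma$ we get $\sum_mv_m^{\rho/3}<\AR(t)^N$, so the bound given by the degeneration exceeds $\rho$.
\end{proof}

\subsection{Better monomial barriers from abelian groups}
For monomial degenerations there is a second way to bound the volume. It rests on the following observation, which we will also need in Section~\ref{sec:methods}.

\begin{lemma}\label{lem:additive}
Let $f,g,h$ take values in an abelian group, and suppose that $f(i,j)+g(j,k)+h(k,i)=0$ for all $i,j,k$. Then there are group elements $u_i,v_j,w_k$ with
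\[
f(i,j)=u_i-v_j,\qquad g(j,k)=v_j-w_k,\qquad h(k,i)=w_k-u_i.
\]
\end{lemma}

\begin{proof}
Fix $k_0$ and put $u_i=-h(k_0,i)$ and $v_j=g(j,k_0)$. Then $f(i,j)=u_i-v_j$. It follows that $v_j-g(j,k)=h(k,i)+u_i$. This element depends on neither $i$ nor $j$, and we call it $w_k$.
\end{proof}

For a finite abelian group $G$, let $\langle G\rangle=\sum_{x+y+z=0}e_{x,y,z}$. Up to relabelling the third index, this is the structure tensor of $\FF[G]$. The volume bound in the next proof extends \cite[Lemma~3.1]{CU03} from zeroing out to monomial degeneration.

\begin{theorem}\label{th:abelian}
If $t$ is a monomial degeneration of $\langle G\rangle$ for a nontrivial finite abelian group $G$, then
\[
\wmon(t)\geq2+3\,\frac{\log\AR(t)-\eta(t)}{\log|G|}.
\]
\end{theorem}

\begin{proof}
Monomial degeneration is transitive and compatible with Kronecker products. So each summand $\langle a,b,c\rangle$ of a monomial degeneration \eqref{eq:degen} is a monomial degeneration of $\langle\Gamma\rangle$, where $\Gamma=G^N$. By \eqref{eq:ratio} it suffices to prove $abc\leq|\Gamma|$.

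Each row of the three matrices has exactly one nonzero entry. Assign to the row the element of $\Gamma\times\ZZ$ formed by the column of that entry and its order in $\lambda$. Suppose that the elements assigned to three rows, one from each matrix, sum to $(0,e)$. Then $e\geq0$, and $e=0$ only if the rows form a triple in $\supp(\langle a,b,c\rangle)$. Conversely, every triple in this support has sum $(0,0)$. By Lemma~\ref{lem:additive}, the assigned elements have the form $u_i-v_j$, $v_j-w_k$ and $w_k-u_i$.

Suppose that $u_i+v_j+w_k-(u_{i'}+v_{j'}+w_{k'})=(0,e)$. The rows $(i,j'),(j,k'),(k,i')$ then have sum $(0,e)$, and the rows $(i',j),(j',k),(k',i)$ have sum $(0,-e)$. Hence $e=0$, and the first triple lies in the support. This means that $(i,j,k)=(i',j',k')$. So the $\Gamma$-components of the $abc$ elements $u_i+v_j+w_k$ are distinct.
\end{proof}

\section{Methods for upper bounding triangle entropy}\label{sec:methods}

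If the support of a tensor satisfies a linear equation over the integers, then Lemma~\ref{lem:additive} strongly restricts its triangle distributions. We carry this out for $\CW_q$. Call $1,\dots,q$ the \emph{labels}, and call the three triples that contain $q+1$ the \emph{corners}.

\subsection{Classification of triangle distributions}

\begin{proposition}\label{prop:classify}
Let $(X,Y,Z)$ have a law in $\Tri(\CW_q)$. After a cyclic rotation, one of the following holds.
\begin{itemize}
\item[(i)] $X$ is constant.
\item[(ii)] $Y$ and $Z$ are independent, and for some label $\ell$ the support of $(X,Y,Z)$ is exactly
\[
\{(0,\ell,\ell),\ (\ell,0,\ell),\ (\ell,\ell,0),\ (q+1,0,0)\}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Write $(X,Y,Z)=(f(I,J),g(J,K),h(K,I))$ and discard values of $I,J,K$ of probability zero. Then $(f(i,j),g(j,k),h(k,i))\in\supp(\CW_q)$ for all $i,j,k$. Give degree $0$ to the index $0$, degree $1$ to the labels, and degree $2$ to $q+1$. The degrees in every triple of the support sum to $2$. By Lemma~\ref{lem:additive} there are integers $u_i,v_j,w_k$ with
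\[
\deg f(i,j)=u_i-v_j,\qquad\deg g(j,k)=v_j-w_k,\qquad\deg h(k,i)=2+w_k-u_i.
\]
The \emph{width} of $u$ is $\max_iu_i-\min_iu_i$, and similarly for $v$ and $w$. The minima of the three degrees sum to $2$ minus the sum of the widths. So the widths sum to at most $2$.

Suppose first that at most one width is nonzero. After a rotation, $u$ and $v$ are constant. Then $\deg f$ is constant, and $\deg g$ and $\deg h$ depend only on $k$. If $\deg f$ is $0$ or $2$, then $X$ is constant. If $\deg f=1$, then each $k$ is of one of two kinds:
\begin{itemize}
\item $h(k,i)=0$ and $f(i,j)=g(j,k)$ for all $i,j$;
\item $g(j,k)=0$ and $f(i,j)=h(k,i)$ for all $i,j$.
\end{itemize}
If both kinds occur, then $f$ depends on neither $i$ nor $j$, so $X$ is constant. If only one kind occurs, then $Z$ or $Y$ is constant. In each case (i) holds after a rotation.

Otherwise, after a rotation, $u$ and $v$ have width $1$ and $w$ is constant. The three minima are then all zero. So $\deg g(j,k)$ depends only on $j$, $\deg h(k,i)$ depends only on $i$, and both take exactly the values $0$ and $1$. Let $J_1$ and $I_1$ be the sets of $j$ and $i$ on which they are $1$.

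For $j\in J_1$ and $i\notin I_1$ we have $g(j,k)=f(i,j)$, so $g(j,k)$ does not depend on $k$. For $j\in J_1$ and $i\in I_1$ we have $g(j,k)=h(k,i)$, so $g(j,k)$ does not depend on $j\in J_1$ either. Call its value $\ell$. Then $Y=\ell$ if $J\in J_1$ and $Y=0$ otherwise. Likewise $Z=\ell$ if $I\in I_1$ and $Z=0$ otherwise. Since $Y$ and $Z$ determine $X$, this is (ii).
\end{proof}

\subsection{A weighted entropy bound}

\begin{proposition}\label{prop:weighted}
Let $\kappa>0$ satisfy $q+\kappa\geq1+\sqrt2$. If $P\in\Tri(\CW_q)$ gives total probability $p$ to the corners, then
\[
\frac12\sum_{\nu=1}^3H(P_\nu)+p\log\kappa\leq\log(q+2\kappa).
\]
\end{proposition}

\begin{proof}
In case (i) of Proposition~\ref{prop:classify}, $Y$ and $Z$ determine each other, so $\frac12\sum_\nu H(P_\nu)=H(P)$. Give weight $\kappa$ to the corners and weight $1$ to the other triples. The triples with a given first coordinate have total weight $q+2\kappa$, $2$ or $\kappa$, according to whether that coordinate is $0$, a label or $q+1$. The first of these is the largest, and the claim follows from \eqref{eq:gibbs}.

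In case (ii), $X$ determines $(Y,Z)$ unless $X=\ell$, in which case two possibilities remain. Hence $H(Y)+H(Z)=H(Y,Z)\leq H(X)+\Pr[X=\ell]$. By \eqref{eq:gibbs}, the left-hand side of the claim is at most
\[
H(X)+\tfrac12\Pr[X=\ell]+\Pr[X=q+1]\log\kappa\leq\log(1+\sqrt2+\kappa)\leq\log(q+2\kappa).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tau}
For $q\geq2$ we have $\tau(\CW_q)=\frac23\log(q+2)$ and $\tau(\cw_q)=\frac23\log q$.
\end{corollary}

\begin{proof}
The uniform distribution on the triples with first coordinate $0$ is a triangle distribution, with $K$ as the only source. This gives both lower bounds. The upper bound for $\CW_q$ is Proposition~\ref{prop:weighted} with $\kappa=1$. The support of $\cw_q$ has no corner, so only case (i) occurs. At most $\max\{q,2\}$ of its triples share a first coordinate, which gives the other upper bound.
\end{proof}

\section{Explicit barriers}\label{sec:explicit}

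We use the following known values \cite{CW90,Str91}, which are collected in \cite[Section~5]{CVZ21}:
\[
\AR(\CW_q)=q+2,\qquad\AR(t_n)=n,\qquad\AR(\cw_q)\geq q+1,\qquad\AQ(\cw_q)^3\leq\tfrac{27}{4}q^2.
\]

\subsection{Coppersmith--Winograd tensors}

\begin{theorem}[Small Coppersmith--Winograd tensors]\label{th:small}
For every $q\geq2$,
\[
\wsp(\cw_q)=\wmon(\cw_q)=\log_q\frac{4\,\AR(\cw_q)^3}{27}.
\]
\end{theorem}

\begin{proof}
Let $\sigma\downarrow0$ in \eqref{eq:main} and use Corollary~\ref{cor:tau}. This gives
\[
\wsp(\cw_q)\geq2+\frac{3\log\AR(\cw_q)-\log(27q^2/4)}{\log q}=\log_q\frac{4\,\AR(\cw_q)^3}{27}.
\]
In the other direction, \cite[Section~6]{CW90} constructs a zeroing out
\begin{equation}\label{eq:laser}
\cw_q^{\otimes3n}\ \geq\ \bigl\langle(27/4)^{n-o(n)}\bigr\rangle\otimes\langle q^n,q^n,q^n\rangle.
\end{equation}
The bound that it gives tends to the same value as $n\to\infty$.
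\end{proof}

\begin{theorem}[Big Coppersmith--Winograd tensors]\label{th:big}
Let $q\geq1$, $\rho\geq2$ and $y,\kappa>0$, with $q+\kappa\geq1+\sqrt2$. If
\begin{equation}\label{eq:B}
B\coloneqq y^{-2/3}\bigl(1+qy+\kappa^{2-\rho}y^2\bigr)(q+2\kappa)^{(\rho-2)/3}<q+2,
\end{equation}
then $\wsp(\CW_q)\geq\rho$. In particular,
\[
\wsp(\CW_5)\geq2.3078,\qquad\text{and}\qquad\wsp(\CW_q)\geq2.254>\tfrac94\quad\text{for all }q\geq2.
\]
\end{theorem}

\begin{proof}
Put $D=1+qy+\kappa^{2-\rho}y^2$. Let $Q$ give probability $1/D$ to the index $0$, probability $y/D$ to each label, and probability $\kappa^{2-\rho}y^2/D$ to $q+1$. The product of $Q$ over the three coordinates of a triple of the support is $\kappa^{2-\rho}y^2/D^3$ for a corner, and $y^2/D^3$ otherwise. So if $P\in\Tri(\CW_q)$ gives probability $p$ to the corners, then
\[
\sum_\nu\Bigl(\frac13H(P_\nu;Q)+\frac{\rho-2}6H(P_\nu)\Bigr)=\log\frac{D}{y^{2/3}}+\frac{\rho-2}3\Bigl(p\log\kappa+\frac12\sum_\nu H(P_\nu)\Bigr).
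\]
By Proposition~\ref{prop:weighted} this is at most $\log B$. Thus $\xi_\rho(\CW_q)\leq B$, and Theorem~\ref{th:coupled} proves the first statement.

For $q\leq6$, suitable parameters are listed in Appendix~\ref{app}. For $q\geq7$, take $\rho=2.3$, $y=2/q$ and $\kappa=1$. Then
\[
B=(q/2)^{2/3}(3+4/q^2)(q+2)^{1/10}<1.95\,q^{2/3}(q+2)^{1/10}.
\]
The function $(q+2)^{9/10}q^{-2/3}$ is increasing for $q\geq6$ and exceeds $1.97$ at $q=7$. Hence $B<q+2$.
\end{proof}

\begin{remark}
For a single matrix product the answer is exact. If $q\geq2$ and $\langle n,n,n\rangle$ is a monomial degeneration of $\CW_q^{\otimes N}$, then $n^3\leq(q+2)^N$ by \eqref{eq:volume} and Corollary~\ref{cor:tau}. The product of the three slices through the index $0$ attains this for $N=3$. In the notation of \cite{CVZ21},
\[
\omega(\langle2\rangle,\CW_q)\,\omega_{\mathrm M}(\CW_q,\langle2,2,2\rangle)=3.
\]
\end{remark}

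\subsection{Reduced polynomial multiplication and cyclic groups}

\begin{theorem}\label{th:tn}
For every $n\geq2$ we have $\wmon(t_n)\geq5-3/\irr(t_n)$. For every prime $p$, the complex tensor $\langle\ZZ/p\ZZ\rangle$ satisfies $\wmon(\langle\ZZ/p\ZZ\rangle)\geq5-3/\irr(t_p)$.
\end{theorem}

\begin{proof}
Write the support of $\langle\ZZ/n\ZZ\rangle$ as the set of $(i,j,k)\in\{0,\dots,n-1\}^3$ with $i+j-k\in\{0,n\}$. Scaling the indices by $\lambda^i$, $\lambda^j$ and $\lambda^{-k}$ is a monomial degeneration to $t_n$. Theorem~\ref{th:abelian} gives
\[
\wmon(t_n)\geq2+3\Bigl(1-\frac{\log\AQ(t_n)}{\log n}\Bigr)=5-\frac3{\irr(t_n)}.
\]

A monomial degeneration between tensors with entries in $\{0,1\}$ remains valid over every field once each nonzero matrix entry is replaced by the power of $\lambda$ of the same order. Over $\FF_p$ the tensor $\langle\ZZ/p\ZZ\rangle$ is isomorphic to $t_p$, because $x^p-1=(x-1)^p$. Its asymptotic rank is therefore $p$ over $\FF_p$, as it is over $\mathbb C$. So we may apply Theorem~\ref{th:abelian} over $\FF_p$. The value of $\AQ(t_p)$ does not depend on the field \cite[Theorem~6.7]{Str91}.
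\end{proof}

Since $5-3/x-2x=(x-1)(3-2x)/x$, this improves on $2\irr(t_n)$ whenever $1<\irr(t_n)<3/2$. The third table in Section~\ref{sec:intro} follows from the values of $\irr(t_n)$ in \cite{CVZ21}. As $\CW_1$ equals $t_3$ up to relabelling, we also get $\wmon(\CW_1)\geq2.2325$.

\section{Outlook for further barriers}\label{sec:outlook}

\subsection{Dense degenerations}
It is natural to ask whether the explicit barriers above hold for all degenerations. They do not.

\begin{proposition}\label{prop:dense}
\leavevmode
\begin{itemize}
\item[(i)] If $\AQ(t)>1$, then $\wall(t)\leq\omega\cdot\irr(t)$. Hence $\wall(t)>2\irr(t)$ for one such $t$ would imply $\omega>2$.
\item[(ii)] $\wall(\CW_{10})<2.366$, whereas $\wsp(\CW_{10})\geq2.37$.
\end{itemize}
\end{proposition}

\begin{proof}
By the definition of $\omega$, we have $\langle M\rangle\geq\langle k,k,k\rangle$ with $k=M^{1/\omega-o(1)}$ as $M\to\infty$. Applying this to $t^{\otimes N}\geq\langle\AQ(t)^{N-o(N)}\rangle$ proves (i).

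For (ii), apply it to the unit tensor in \eqref{eq:laser}. Since $\CW_q\geq\cw_q$, and $\omega\leq9/4$ over every field \cite{OAI26}, \cite[Theorem~1.1]{ABZ26}, we get
\[
\wall(\CW_{10})\leq\frac{3\log12}{\log10+\frac49\log(27/4)}=2.3656..
\]
The lower bound on $\wsp(\CW_{10})$ is Theorem~\ref{th:big} with the last row of Appendix~\ref{app}.
\end{proof}

\begin{remark}
The main tool in the proof of $\omega\leq9/4$, called the untwisting lemma in \cite{Li26}, has no sparse version. Applied to the $N$th power of Strassen's tensor $\sum_{\ell=1}^q(e_{0,\ell,\ell}+e_{\ell,0,\ell})$, it asymptotically produces one matrix product of volume $(2q)^{N-o(N)}$ \cite[Section~2]{Li26}. The support of this tensor lies in that of $\cw_q$. For $q\geq2$, \eqref{eq:volume} and Corollary~\ref{cor:tau} therefore limit $2^{o(N)}$-sparse degenerations to volume $q^{N+o(N)}$.
\end{remark}

\subsection{Interaction between summands}
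The exact value of $\wsp(\CW_q)$ remains open. For $q=5$ our barrier is $2.3078$, and the best analyses of the laser method give about $2.371$. It is also open whether $\wmon(t_n)$ stays bounded away from $2$ as $n\to\infty$. Theorem~\ref{th:coupled} uses only that the required terms of the direct sum are present. It does not use that the terms joining different summands vanish, and this is the natural place to look for a higher barrier.

\appendix
\section{Parameters to verify the numerical examples}\label{app}
Each row satisfies $q+\kappa\geq1+\sqrt2$. The last column is an upper bound on the number $B$ in \eqref{eq:B}, and is smaller than $q+2$.
\begin{center}
\begin{tabular}{rllll}
\toprule
$q$&$\rho$&$y$&$\kappa$&$B\leq$\\
\midrule
1&2.2209&0.612&$\sqrt2$&2.99998\\
2&2.2540&0.475&0.552&3.99990\\
3&2.2725&0.403&0.490&4.99992\\
4&2.2907&0.347&0.440&5.99981\\
5&2.3078&0.303&0.401&6.99999\\
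6&2.3234&0.267&0.369&7.99967\\
10&2.3700&0.180&0.286&11.965\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
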